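\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\conc}{\mathcal{Q}}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\DeclareMathOperator{\Var}{Var}

\title{An asymptotic formula for the width of a product of posets of unbounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite poset $P$ let $\sigma^2(P)$ be the least variance, under the uniform distribution, of a function $f$ with $f(y)-f(x)\ge1$ whenever $x<y$.

Alekseev (1974) proved that for a fixed $P$ with $\sigma(P)>0$ the largest antichain in $P^n$ has $(1+o(1))|P|^n/\sqrt{2\pi n\sigma^2(P)}$ elements. Engel and Kuzjurin (1984) treated $k$-families and distinct factors of bounded size.

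We determine how large the factors may be. Alekseev's formula holds uniformly over all such posets when $n/|P|\to\infty$, and it can fail when $n/|P|$ tends to any positive constant. This follows from an estimate for $k$-families in products of arbitrary weighted posets.

We also obtain an asymptotically optimal bound for the probability that a vector of independent real random variables, with given bounds on their atoms, falls in an antichain of $\mathbb R^n$.
\end{abstract}

\section{Introduction}

A \emph{weighted poset} is a finite poset $P$ with a probability measure $\mu$ that is positive on every element. Its \emph{size} is $N(P)=1/\min_x\mu(x)$, which equals $|P|$ when $\mu$ is uniform. A \emph{$k$-family} is a subset with no chain of $k+1$ elements. We write $w_k(P)$ for the largest measure of a $k$-family, and call $w(P)=w_1(P)$ the \emph{width}. Products carry the coordinatewise order and the product measure.

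What is the width of $P_1\times\dots\times P_n$? For uniformly weighted chains the middle level is a largest antichain, by the theorems of Sperner~\cite{sperner} and of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk~\cite{btk}. For general factors there may be no levels, and their role is taken over by the following notion. A \emph{representation} of $P$ is a function $f:P\to\mathbb R$ with $f(y)-f(x)\ge1$ for all $x<y$. The \emph{variance} of $P$ is
\[
 \sigma^2(P)=\min\{\Var_\mu f: f\text{ is a representation of }P\}.
\]
It is positive unless $P$ is an antichain. Alekseev~\cite{alekseev} showed that for a fixed uniformly weighted $P$ of positive variance
\begin{equation}\label{eq.alekseev}
 w(P^n)=\frac{1+o(1)}{\sqrt{2\pi n\sigma^2(P)}}.
\end{equation}
Extensions to $k$-families, to distinct factors of bounded size and to weights are due to Engel and Kuzjurin~\cite{ek} and Engel~\cite{engel86}. See Section~7.2 of~\cite{engel} for an account and~\cite{huber} for a recent application. To our knowledge, it has remained open how far the formula extends when general factors are allowed to grow with $n$. Our main result answers this question.

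Let $G$ be a standard normal random variable and put $\gamma(z)=\pr(|G|\le z/2)$.

\begin{theorem}\label{thm.main}
There is an absolute constant $C$ with the following property. Let $P_1,\dots,P_n$ be weighted posets, not all antichains, with variances $\sigma_i^2$ and sizes $N_i$. Let $P=P_1\times\dots\times P_n$ and
\[
 V=\sum_i\sigma_i^2,\qquad s=\max_i\sigma_i,\qquad M=\max_i N_i\min(\sigma_i,\sigma_i^2).
\]
Suppose that $V\ge72M$ and put $\epsilon=\sqrt{M/V}\,\bigl(1+se^{-V/(72M)}\bigr)$. Then for every positive integer $k$
\begin{equation}\label{eq.main}
 \Bigl|w_k(P)-\gamma\Bigl(\frac k{\sqrt V}\Bigr)\Bigr|\le C\epsilon\frac k{\sqrt V},
\end{equation}
and
\begin{equation}\label{eq.width}
 \bigl|\sqrt{2\pi V}\,w(P)-1\bigr|\le C\epsilon.
\end{equation}
\end{theorem}

For powers this gives a statement in which only the number of elements is restricted.

\begin{corollary}\label{cor.power}
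Let $P$ be a uniformly weighted poset with $N$ elements that is not an antichain. If $n\ge72N$, then the largest antichain in $P^n$ has
\[
 \Bigl(1+O\bigl(\sqrt{N/n}\bigr)\Bigr)\frac{N^n}{\sqrt{2\pi n\sigma^2(P)}}
\]
elements, where the implied constant is absolute.
\end{corollary}

By Theorem~\ref{thm.main}, we have $\sqrt{2\pi V}\,w(P)\to1$ provided that
\begin{equation}\label{eq.range}
 V/M\to\infty\qquad\text{and}\qquad V/M\ge72\ln s.
\end{equation}
One family of examples shows that both conditions are needed. For $1\le h\le m$ let $P_{m,h}$ consist of an antichain of $m$ elements, a chain of $h$ elements above all of these, and another antichain of $m$ elements above the chain. Give its $N=2m+h$ elements equal weights.

\begin{prop}\label{prop.sharp}
Let $P_1=\dots=P_n=P_{m,h}$. In the notation of Theorem~\ref{thm.main}, $\frac{h+1}3\le s\le\frac{h+1}2$ and $\frac{nh}{3N}\le\frac VM\le\frac{nh}N$. Moreover:
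\begin{enumerate}
\item[(a)] if $h$ is fixed, $m\to\infty$ and $n/N\to\kappa\in(0,\infty)$, then
\[
 \liminf\sqrt{2\pi V}\,w(P)\ge1+he^{-\kappa(h+1)};
\]
\item[(b)] for all values of the parameters, $\sqrt{2\pi V}\,w(P)\ge se^{-6V/M}$.
\end{enumerate}
\end{prop}

Thus the first condition in (\ref{eq.range}) cannot be weakened to any constant lower bound, and in the second one $72$ cannot be replaced by $1/7$. In particular, $n/|P|\to\infty$ is the threshold for (\ref{eq.alekseev}) to hold uniformly.

Our second result concerns chains with arbitrary measures. Let $\conc(X)=\sup_x\pr(X=x)$. For $\alpha\in(0,1]$ and $q=\lfloor1/\alpha\rfloor$, let $\nu_\alpha$ give mass $\alpha$ to each of $0,\dots,q-1$ and the remaining mass to $q$.

\begin{theorem}\label{thm.chains}
There is an absolute constant $C$ with the following property. Let $X_1,\dots,X_n$ be independent real random variables with $\conc(X_i)\le\alpha_i\in(0,1]$. Let $Y_i\sim\nu_{\alpha_i}$ be independent and suppose that $V=\sum_i\Var Y_i>0$. Then for every Borel antichain $A\subset\mathbb R^n$ and all $a_1,\dots,a_n\in\{-1,1\}$
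\begin{equation}\label{eq.chains}
 \pr\bigl((X_1,\dots,X_n)\in A\bigr)\le\bigl(1+CV^{-1/18}\bigr)\,\conc\Bigl(\sum_ia_iY_i\Bigr).
\end{equation}
\end{theorem}

Here no coordinate is assumed to be negligible. Taking $X_i=a_iY_i$ and a hyperplane $\sum x_i=\mathrm{const}$ shows that only the factor $1+CV^{-1/18}$ could be improved. The bound applies to each atom of $\Psi(X_1,\dots,X_n)$, for any Borel function $\Psi$ that is strictly increasing in every variable.

Earlier, Aizenman, Germinet, Klein and Warzel~\cite{agkw} proved bounds of order $n^{-1/2}$ for such monotone functions, with constants that are not optimal. Exact bounds follow from~\cite{btk} when all $1/\alpha_i$ are integers (compare Leader and Radcliffe~\cite{lr}), and from the LYM inequality of Yehuda and Yehudayoff~\cite{yy} when all $\alpha_i\ge\frac12$. For general $\alpha_i$ the closest result is due to Kurauskas~\cite{kurauskas}. He proved the corresponding bound for the atoms of the sum $X_1+\dots+X_n$, for a suitable choice of signs and with a non-explicit factor tending to $1$ as $V\to\infty$. Theorem~\ref{thm.chains} covers all antichains and all signs, and gives a polynomial rate. We do not claim that this rate, or the rate $\sqrt{M/V}$ in Theorem~\ref{thm.main}, is best possible.

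The paper has two parts. Part I (Section~\ref{sec.one}) contains the proofs of Theorem~\ref{thm.main}, Corollary~\ref{cor.power} and Proposition~\ref{prop.sharp}. Part II (Section~\ref{sec.two}) derives Theorem~\ref{thm.chains} from the lemmas of Part I.

Informally, the Lagrange multipliers in the definition of $\sigma^2(P_i)$ form an upward flow on $P_i$. In the resulting flow on the product, about $V\mu(x)$ units leave a typical point $x$, while at most about $\sqrt{V/2\pi}$ units leave an antichain. The main task is to show, uniformly in the factors, that an antichain gains little from atypical points. The examples in Proposition~\ref{prop.sharp} exploit exactly such points.

\section{Part I: Products of arbitrary posets}\label{sec.one}

\subsection{Definitions}

The letter $C$ denotes absolute constants that may change from line to line. We write $\phi$ and $\Phi$ for the density and the distribution function of $G$. Let $I(u)=\phi(\Phi^{-1}(u))$, with $I(0)=I(1)=0$, and note that $I'=-\Phi^{-1}$. Functions on a weighted poset are viewed as random variables, and $f_\pm=\max(\pm f,0)$.

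A \emph{subproduct} of $\prod_iP_i$ is a product $P_J=\prod_{i\in J}P_i$. If we fix the coordinates outside $J$, then the section of an antichain is an antichain of $P_J$. In particular $w(\prod_iP_i)\le w(P_J)$.

\begin{definition}
A \emph{flow} on a weighted poset $P$ is a family of numbers $\lambda(x,y)\ge0$ indexed by the pairs $x<y$. Its \emph{mass} is $|\lambda|=\sum_{x<y}\lambda(x,y)$. Its \emph{outflow} $t$ and its \emph{net inflow} $f$ are
\[
 t(x)=\frac1{\mu(x)}\sum_{y>x}\lambda(x,y),\qquad f(x)=\frac1{\mu(x)}\sum_{z<x}\lambda(z,x)-t(x).
\]
We call $\lambda$ a \emph{$(v,L)$-flow} if $|\lambda|=v$ and $\E f^2\le v$, and if $t\le L$ and $f^2\le L$ everywhere.
\end{definition}

For any flow we have $\E t=|\lambda|$ and $\E f=0$. For every $g:P\to\mathbb R$ we also have the Stein-type identity
\begin{equation}\label{eq.stein}
 \E fg=\sum_{x<y}\lambda(x,y)\bigl(g(y)-g(x)\bigr).
\end{equation}
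If $g$ is the indicator of an up-set, then all terms on the right are non-negative.

\subsection{Useful lemmas}

The description of optimal representations by flows goes back to Alekseev~\cite{alekseev}; see also~\cite{engel86,engel}. We need several quantitative properties of these flows.

\begin{lemma}\label{lem.optimal}
Let $P$ have variance $\sigma^2>0$ and size $N$, and put $M_P=N\min(\sigma,\sigma^2)$. There is a representation $f$ with $\E f=0$ and $\E f^2=\sigma^2$ which is the net inflow of a flow of mass $\sigma^2$. With $\ell=\sigma^2/\E f_+$ we have
\begin{enumerate}
\item[(a)] $t\le N\sigma^2/\ell\le M_P$, and hence $\sigma^2\le M_P$;
\item[(b)] $M_P\ge\frac12$ and $f^2\le3M_P$;
\item[(c)] $1-w(P)\ge\sigma^2/\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ minimize $\frac12\E f^2$ over the polyhedron of representations. This polyhedron is invariant under adding constants, so $\E f=0$ and $\E f^2=\sigma^2$. The Karush--Kuhn--Tucker conditions say that $f$ is the net inflow of a flow $\lambda$ supported on pairs with $f(y)-f(x)=1$. Taking $g=f$ in (\ref{eq.stein}) gives $|\lambda|=\sigma^2$.

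(a) Taking $g=\I_{\{y:\,y>x\}}$ gives $\mu(x)t(x)\le\E f_+$, so $t\le N\E f_+=N\sigma^2/\ell$. Taking $g=\I_{f>0}$ gives $\E f_+\le|\lambda|=\sigma^2$, and clearly $\E f_+\le\sigma$. Finally, $\sigma^2=\E t$.

(b) For any pair $x<y$ we have $N\sigma^2\ge f(x)^2+f(y)^2\ge\frac12$. This gives $M_P\ge\frac12$ when $\sigma<1$, and for $\sigma\ge1$ that bound is obvious.

If $f(y)>0$, then some flow enters $y$, so $f$ also takes the value $f(y)-1$. Similarly, if $f(x)<0$, then $f$ takes the value $f(x)+1$. Hence $H=\max|f|$ satisfies
\[
 N\sigma^2\ge\sum_{0\le j<H}(H-j)^2\ge H^3/3.
\]
If $\sigma\ge1$, then $H^3\le3M_P\sigma\le3M_PH$. If $\sigma<1$, then $H^2\le(3M_P)^{2/3}\le3M_P$.

(c) Let $A$ be an antichain and let $W$ be the up-set generated by $A\cap\{f<0\}$. Then $W\cap A=A\cap\{f<0\}$, and $\E f\I_W\ge0$ by (\ref{eq.stein}). It follows that $\E f_-\I_A\le\E f_+\I_{A^c}$, and so
\[
 \sigma^2/\ell=\E f_-\le\E|f|\I_{A^c}\le\sigma\sqrt{1-\mu(A)}.\qedhere
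\]
\end{proof}

The next lemma is the Bernoulli decomposition argument of Kolmogorov and Rogozin, which was applied to monotone functions in~\cite{agkw}.

\begin{lemma}\label{lem.bernoulli}
For any weighted posets, $w(\prod_iP_i)\le\bigl(\sum_i(1-w(P_i))\bigr)^{-1/2}$.
\end{lemma}

\begin{proof}
Start with the measure $\mu_i$ of $P_i$. As long as two comparable elements both have positive mass, subtract the smaller of the two masses from each. What remains at the end is supported on an antichain. So $\mu_i$ is a mixture of point masses and of uniform laws on two-element chains, the latter having total weight $\eta_i\ge1-w(P_i)$.

Choose a component of each mixture independently, and let $B$ count the two-element chains chosen. By Sperner's theorem, an antichain has conditional probability at most $2^{-B}\binom B{\lfloor B/2\rfloor}\le(B+1)^{-1/2}$. The lemma follows from Jensen's inequality and
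\[
 \E\frac1{B+1}=\int_0^1\prod_i(1-\eta_iu)\,du\le\frac1{\sum_i\eta_i}.\qedhere
\]
\end{proof}

We also use two forms of the central limit theorem. Part (a) below is Theorem~1.1 of Goldstein~\cite{goldstein}, and part (b) is Lemma~1 in Chapter~V of~\cite{petrov}. In both we have bounded $\E|\xi_i|^3$ by $H\E\xi_i^2$.

\begin{lemma}[\cite{goldstein,petrov}]\label{lem.clt}
Let $F=\sum_i\xi_i$, where the $\xi_i$ are independent, $\E\xi_i=0$ and $|\xi_i|\le H$. Let $v=\Var F$.
\begin{enumerate}
\item[(a)] For every $1$-Lipschitz function $g$, $|\E g(F)-\E g(\sqrt v\,G)|\le H$.
\item[(b)] For $|\theta|\le\frac1{4H}$, $|\E e^{i\theta F}-e^{-v\theta^2/2}|\le16Hv|\theta|^3e^{-v\theta^2/3}$.
\end{enumerate}
\end{lemma}

\subsection{Combining the flows}

Suppose that each $P_i$ carries a flow $\lambda_i$ with outflow $t_i$ and net inflow $f_i$. Define a flow on $P=\prod_iP_i$ by
\[
 \lambda(x,y)=\lambda_i(x_i,y_i)\prod_{j\ne i}\mu_j(x_j)
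\]
if $x<y$ differ only in coordinate $i$, and by $\lambda(x,y)=0$ otherwise. Its outflow and net inflow are the sums of independent random variables
\[
 T(x)=\sum_it_i(x_i),\qquad F(x)=\sum_if_i(x_i).
\]
For an antichain $A$ let $U(A)=\{y:y>x\text{ for some }x\in A\}$. This is an up-set disjoint from $A$, and all the flow leaving $A$ enters it. So (\ref{eq.stein}) gives
\begin{equation}\label{eq.cut}
 \E T\I_A\le\E F\I_{U(A)}.
\end{equation}
On the Boolean cube this is the familiar way of bounding the influence of a monotone function by its Fourier coefficients of degree one; see, e.g.,~\cite{bt}.

\begin{lemma}\label{lem.crude}
Suppose that $\E f_i^2\le|\lambda_i|$ and $t_i\le L$ for all $i$, and let $V=\sum_i|\lambda_i|>0$. Then for every weighted poset $P'$
\[
 w(P\times P')\le V^{-1/2}+e^{-V/(8L)}w(P').
\]
\end{lemma}

\begin{proof}
Let $A$ be an antichain of $P\times P'$. By (\ref{eq.cut}), each of its sections $A'\subseteq P$ satisfies
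\[
 \tfrac V2\,\pr\bigl(A'\cap\{T\ge V/2\}\bigr)\le\E F_+\le\tfrac12\sqrt V.
\]
So the part of $A$ where $T\ge V/2$ has measure at most $V^{-1/2}$. The other part has measure at most $\pr(T<V/2)\,w(P')$. Chernoff's bound gives $\pr(T<V/2)\le e^{-V/(8L)}$.
\end{proof}

We can now find the order of magnitude of the width. A factor with small $\ell$ is useful in Lemma~\ref{lem.bernoulli}. A factor with large $\ell$ has small outflow, which makes it useful in Lemma~\ref{lem.crude}.

\begin{lemma}\label{lem.order}
In the setting of Theorem~\ref{thm.main}, let $J$ be a set of indices with $V_J:=\sum_{i\in J}\sigma_i^2\ge24M$. Then
\[
 w(P_J)\le\sqrt{3/V_J}\,\bigl(2+se^{-V_J/(24M)}\bigr).
\]
\end{lemma}

\begin{proof}
We may discard the factors with $\sigma_i=0$. Apply Lemma~\ref{lem.optimal} to the other factors in $J$ and number them so that $\ell_1\le\ell_2\le\cdots$. Since $\sigma_i^2\le M\le V_J/3$, there is $j$ with $V_J/3\le\sum_{i\le j}\sigma_i^2\le2V_J/3$. Let $P'=\prod_{i\le j}P_i$. Lemma~\ref{lem.optimal}(c) and Lemma~\ref{lem.bernoulli} give
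\[
 w(P')\le\ell_j\sqrt{3/V_J}.
\]

Put $\bar s=\max(1,s)$ and $z=\max(1,\ell_j/\bar s)$. The definition of $M$ implies $N_i\sigma_i^2\le M\bar s$. For $i>j$, Lemma~\ref{lem.optimal}(a) therefore gives $t_i\le\min(M,M\bar s/\ell_j)=M/z$. Applying Lemma~\ref{lem.crude} to these factors and to $P'$, we get
\[
 w(P_J)\le\sqrt{3/V_J}\,\bigl(1+\bar s\,z\,e^{-zV_J/(24M)}\bigr).
\]
As $V_J\ge24M$, the right side is decreasing in $z\ge1$. It remains to use $\bar s\le1+s$.
\end{proof}

The following lemma turns a bound of the right order for subproducts into a bound with the right constant for the whole product. It is used in both parts of the paper.

\begin{lemma}\label{lem.sharp}
Suppose that each $P_i$ has a $(v_i,L)$-flow, where $L\ge1$ and $V=\sum_iv_i\ge3L$. Let $\rho\ge1$ be such that $w(P_J)\le\rho/\sqrt V$ whenever $\sum_{i\in J}v_i\ge V/3$. Put $\delta=\rho\sqrt{L/V}$. Then for every positive integer $k$
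\[
 w_k\Bigl(\prod_iP_i\Bigr)\le\gamma\Bigl(\frac k{\sqrt V}\Bigr)+7\delta\frac k{\sqrt V}.
\]
\end{lemma}

\begin{proof}
We first show that every antichain $A$ satisfies
\begin{equation}\label{eq.profile}
 \sqrt V\mu(A)\le I(u)+3\delta,\qquad\text{where }u=\mu(U(A)).
\end{equation}
Since $v_i=\E t_i\le L\le V/3$, we can split the indices into sets $J$ and $J'$, each with total mass at least $V/3$. Write $T=T_J+T_{J'}$ accordingly. We have $\Var T_J\le\sum_i\E t_i^2\le LV$. Conditioning on the coordinates in $J$ gives
\[
 \E\bigl(|T_J-\E T_J|\,\I_A\bigr)\le w(P_{J'})\,\E|T_J-\E T_J|\le\rho\sqrt L.
\]
The same holds for $J'$. By (\ref{eq.cut}) we conclude that
\begin{equation}\label{eq.local}
 V\mu(A)\le\E F\I_{U(A)}+2\rho\sqrt L.
\end{equation}
Let $v=\Var F\le V$. For any real $b$, Lemma~\ref{lem.clt}(a) gives
\[
 \E F\I_{U(A)}\le\E(F-b)_++bu\le\E(\sqrt v\,G-b)_++bu+\sqrt L.
\]
If $0<u<1$, the choice $b=-\sqrt v\,\Phi^{-1}(u)$ makes the right side equal to $\sqrt v\,I(u)+\sqrt L$. If $u\in\{0,1\}$, the left side is zero. Together with (\ref{eq.local}) this proves (\ref{eq.profile}).

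Now let $A$ be a $k$-family. Note that $\delta\ge V^{-1/2}$, so the lemma is trivial for $k>V$. We may thus assume that $\tau:=k/(2\sqrt V)\le\sqrt V/2$.

By repeatedly removing the minimal elements, partition $A$ into at most $k$ non-empty antichains $A_1,A_2,\dots$. Put $m_j=\mu(A_j)$ and $u_j=\mu(U(A_j))$. The set $U(A_j)$ contains the disjoint sets $A_{j+1}$ and $U(A_{j+1})$. Therefore the intervals $\Delta_j=[u_j,u_j+m_j)$ are disjoint subsets of $[0,1]$.

The function $\tilde I=\max(I,\phi(\tau))$ is $\tau$-Lipschitz. For $u\in\Delta_j$, (\ref{eq.profile}) thus gives $(\sqrt V-\tau)m_j\le\tilde I(u)+3\delta$. Multiplying by $\omega(u):=\phi(\tau)/\tilde I(u)\in(0,1]$, we obtain
\[
 m_j\omega(u)\le\frac{\phi(\tau)+3\delta}{\sqrt V}\Bigl(1+\frac{2\tau}{\sqrt V}\Bigr)\le\frac{\phi(\tau)+7\delta}{\sqrt V},
\]
where we used $2\tau\phi(\tau)\le1$. As $\Delta_j$ has length $m_j$, the last expression also bounds $\int_{\Delta_j}\omega$. The substitution $u=\Phi(x)$ shows that $\int_0^1(1-\omega)=\gamma(2\tau)-2\tau\phi(\tau)$. Hence
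\[
 \mu(A)\le\sum_j\int_{\Delta_j}\omega+\int_0^1(1-\omega)\le2\tau\bigl(\phi(\tau)+7\delta\bigr)+\gamma(2\tau)-2\tau\phi(\tau),
\]
which is the stated bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.optimal} each $P_i$ has a $(\sigma_i^2,3M)$-flow whose net inflow $f_i$ is a representation with variance $\sigma_i^2$. For a factor that is an antichain we take the zero flow. Also $M\ge\frac12$.

If $V_J\ge V/3$, then $V_J\ge24M$. Lemma~\ref{lem.order} therefore shows that Lemma~\ref{lem.sharp} applies with $L=3M$ and $\rho=3(2+se^{-V/(72M)})$. Then $\delta\le C\epsilon$, and we obtain the upper bound in (\ref{eq.main}).

For the lower bound, note that $F=\sum_if_i$ is a representation of $P$. So for every real $b$ the set $\{x:-k/2<F(x)+b\le k/2\}$ is a $k$-family. We choose $b$ at random.

Let $H=\sqrt{3M}$ and $\xi=4H\xi_0$, where $\xi_0$ is independent of $F$ and has density proportional to $(\sin(x/4)/x)^4$. The characteristic function $\chi$ of $\xi$ vanishes for $|\theta|>\frac1{4H}$, and $|1-\chi(\theta)|\le|\theta|\,\E|\xi|\le CH|\theta|$. By Lemma~\ref{lem.clt}(b), for all real $\theta$
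\[
 \bigl|\E e^{i\theta(F+\xi)}-e^{-V\theta^2/2}\bigr|\le16HV|\theta|^3e^{-V\theta^2/3}+CH|\theta|e^{-V\theta^2/2}.
\]
The integral of the right side is at most $CH/V$. By Fourier inversion, the densities of $F+\xi$ and $\sqrt V G$ differ by at most $CH/V$ everywhere. Consequently
\[
 w_k(P)\ge\pr\Bigl(-\frac k2<F+\xi\le\frac k2\Bigr)\ge\gamma\Bigl(\frac k{\sqrt V}\Bigr)-C\sqrt{\frac MV}\,\frac k{\sqrt V}.
\]
This proves (\ref{eq.main}). Its case $k=1$ implies (\ref{eq.width}), because $\sqrt{2\pi V}\,\gamma(V^{-1/2})=1+O(1/V)$ and $1/V\le2M/V\le2\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.power}]
With $\bar s=\max(1,\sigma(P))$ we have $V/M=n\bar s/N\ge72\bar s$. So $\epsilon\le\sqrt{N/n}\,(1+\bar se^{-\bar s})\le2\sqrt{N/n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.sharp}]
The rank function $r:P_{m,h}\to\{0,\dots,h+1\}$ is a representation, so $s\le(h+1)/2$. Any representation $f$ differs by at least $h+1$ between a top element and a bottom element. Writing $\Var f=\frac12\E(f(X)-f(X'))^2$ for independent uniform $X,X'$, we see that $s\ge(h+1)m/N\ge(h+1)/3$. The bounds on $V/M=n\max(1,s)/N$ follow.

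(a) Here $s\to(h+1)/2$. Consider the antichain $A$ on which $\sum_ir(x_i)=(h+1)\lfloor n/2\rfloor$. Let $D$ be the number of coordinates in the middle chain, and let $R\le hD$ be the sum of their ranks. Since $\E D=nh/N$ is bounded, $D$ and $R$ are tight. Given $D$ and $R$, the number of top coordinates is binomial with parameters $n-D$ and $\frac12$. By Stirling's formula
\[
 \mu(A)\ge\bigl(\pr(h+1\text{ divides }R)-o(1)\bigr)\sqrt{\frac2{\pi n}}.
\]
For a root of unity $\zeta\ne1$ with $\zeta^{h+1}=1$ we have $\E\zeta^R=(1-\frac{h+1}N)^n$. Averaging over all the $(h+1)$th roots of unity gives
\[
 \pr(h+1\text{ divides }R)\to\frac{1+he^{-\kappa(h+1)}}{h+1},
\]
and (a) follows.

(b) The points with $\lfloor n/2\rfloor$ coordinates at the top and all others at the bottom form an antichain. Since $h/N\le\frac13$, its measure is
\[
 \Bigl(1-\frac hN\Bigr)^n2^{-n}\binom n{\lfloor n/2\rfloor}\ge\frac{e^{-2nh/N}}{2\sqrt n}\ge\frac{se^{-6V/M}}{2\sqrt V}.\qedhere
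\]
\end{proof}

\section{Part II: Proving Theorem~\ref{thm.chains}}\label{sec.two}

Let $\alpha\in(0,1]$, $q=\lfloor1/\alpha\rfloor$ and $\beta=1-q\alpha$. We call a weighted chain \emph{extremal for $\alpha$} if it has $q$ \emph{heavy} elements of weight $\alpha$ and, when $\beta>0$, one \emph{light} element of weight $\beta$ in an arbitrary position.

Theorem~\ref{thm.main} does not suffice for products of such chains, for two reasons: $\beta$ may be arbitrarily small, and a few long chains may carry most of the variance. Section~\ref{sec.extremal} deals with the first difficulty. For the second we use symmetric chain partitions and the facts in Section~\ref{sec.logconcave}.

\subsection{Flows on extremal chains}\label{sec.extremal}

\begin{lemma}\label{lem.extremal}
Every chain that is extremal for $\alpha$ has a $(v,4q^2)$-flow, where $v$ is the variance of $\nu_\alpha$.
\end{lemma}

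\begin{proof}
For $\alpha=1$ take the zero flow. Otherwise $v>0$, and it suffices to find a flow with
\begin{equation}\label{eq.suffices}
 2|\lambda|\ge v+\E f^2,\qquad t\le q^2,\qquad|f|\le q.
\end{equation}
Indeed, the first inequality implies $v/|\lambda|\le2$ and $|\lambda|^2\ge v\,\E f^2$. So multiplying the flow by $v/|\lambda|$ gives a $(v,4q^2)$-flow.

Let $g$ be a non-decreasing function on the chain with values in an interval of length $q$, and let $f=g-\E g$. For consecutive elements $x<y$ put $\lambda_g(x,y)=\sum_{z\ge y}\mu(z)f(z)$, and put $\lambda_g=0$ on other pairs. Then $0\le\lambda_g\le\E f_+\le q/4$, and $\lambda_g$ is a flow with net inflow $f$. Its outflow is at most $q(q+3)/4\le q^2$ at every element of weight at least $\frac1{q+3}$, which includes all the heavy elements. The outflow is $-f\le q$ at the least element and $0$ at the greatest one.

\emph{Case 1: $\beta=0$, or $\beta\ge\frac1{q+3}$, or the light element is at an end.} Let $g$ be the rank function, starting from $0$. By (\ref{eq.stein}), $|\lambda_g|=\E f^2=\Var g$, so it remains to check that $\Var g\ge v$. For $\beta=0$ this is an equality. If the light element has rank $j$, then
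\[
 \Var g=\alpha\sum_{r=0}^q\Bigl(r-\frac q2\Bigr)^2-\bigl((\alpha-\beta)+(\alpha-\beta)^2\bigr)\Bigl(j-\frac q2\Bigr)^2.
\]
This is smallest for $j\in\{0,q\}$, where it equals $v$.

\emph{Case 2: $0<\beta<\frac1{q+3}$ and the light element $z$ is not at an end.} Let $x_1<\dots<x_q$ be the heavy elements, with $x_j<z<x_{j+1}$. Put $g(x_r)=r$ and $g(z)=j+1$, and let $d=j+1-\frac{q+1}2$. Then $\E g=\frac{q+1}2+\beta d$, $f(z)=(1-\beta)d$ and
\[
 \Var g=(1-\beta)\frac{q^2-1}{12}+\beta(1-\beta)d^2.
\]
The same formula with $\frac{q+1}2$ in place of $d$ gives $v$. Hence
\[
 p:=\frac{v-\Var g}2=\frac{\beta(1-\beta)(j+1)(q-j)}2.
\]
We have $\lambda_g(z,x_{j+1})=b$ and $\lambda_g(x_j,z)=b+\beta f(z)$, where $b=\alpha(q-j)(\frac j2-\beta d)$. We let $b-p$ units bypass $z$, by setting
\[
 \lambda(x_j,x_{j+1})=b-p,\qquad\lambda(x_j,z)=p+\beta f(z),\qquad\lambda(z,x_{j+1})=p,
\]
and $\lambda=\lambda_g$ elsewhere.

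These numbers are non-negative. Since $1-\beta=q\alpha$, the inequality $b\ge p$ is equivalent to $j\ge\beta(j(q+2)+1)$, which holds because $j\ge1$ and $\beta<\frac1{q+3}$. Also $p+\beta f(z)\ge0$, because $d\ge-(q-j)/2$.

The net inflow is unchanged, and so is the outflow at the heavy elements. At the light element, $t(z)=p/\beta\le q^2$. Along each pair that carries flow $g$ increases by $1$, except for $(z,x_{j+1})$, where it is constant. So (\ref{eq.stein}) gives $|\lambda|=\Var g+p$. Thus $2|\lambda|=v+\E f^2$, and (\ref{eq.suffices}) holds.
\end{proof}

\subsection{Log-concave distributions}\label{sec.logconcave}

A distribution on $\mathbb Z$, or on a translate of it, is \emph{log-concave} if its support has no gaps and its probabilities satisfy $p_j^2\ge p_{j-1}p_{j+1}$. This class is closed under convolution~\cite{kg}. It contains $\nu_\alpha$ and the rounded normal distributions. Part (a) of the next lemma follows from Theorem~1.1 of Bobkov, Marsiglietti and Melbourne~\cite{bmm}. Part (b) is the symmetric case of Lemma~2.8 of Kurauskas~\cite{kurauskas}.

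\begin{lemma}[\cite{bmm,kurauskas}]\label{lem.logconcave}
Let $W$ be a log-concave integer random variable with variance $v>0$.
\begin{enumerate}
\item[(a)] $(1+12v)^{-1/2}\le\conc(W)\le v^{-1/2}$.
\item[(b)] If $W$ is symmetric about $0$, then $\pr(W=j)\ge(1-2^{2/3}|j|v^{-1/2})\,\pr(W=0)$ for all $j\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm.chains}}

The reduction to extremal laws and their expression as mixtures of two uniform laws are also used for sums in~\cite{kurauskas}.

\begin{proof}[Proof of Theorem~\ref{thm.chains}]
Put $S=\sum_ia_i(Y_i-\E Y_i)$. By Lemma~\ref{lem.logconcave}(a),
\begin{equation}\label{eq.lower}
 \conc(S)\ge(1+12V)^{-1/2}.
\end{equation}

\emph{Step 1: reductions.} It suffices to treat finitely supported laws. Indeed, replace the law of each $X_i$ by the empirical law of $m$ copies of $X_i$, all $nm$ copies being independent. The product of the empirical laws gives $A$ an expected measure equal to the left side of (\ref{eq.chains}). By the Glivenko--Cantelli theorem, the largest atom of the $i$th empirical law is almost surely at most $\alpha_i+o(1)$ as $m\to\infty$. The right side of (\ref{eq.chains}) is continuous in $(\alpha_i)$, so the general case follows from the reverse Fatou lemma.

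On a fixed finite set, the laws with $\conc\le\alpha_i$ form a polytope whose vertices are extremal for $\alpha_i$. The left side of (\ref{eq.chains}) is linear in each law. We may therefore assume that $A$ is an antichain in a product of extremal chains $P_i$, with parameters $q_i,\beta_i$ and $v_i=\Var Y_i$. By (\ref{eq.lower}) we may also assume that $V$ exceeds a large absolute constant.

\emph{Step 2: the short chains.} Call $i$ \emph{short} if $q_i\le V^{1/4}$, and \emph{long} otherwise. Let $P_0$ be the product of the short chains (a single point if there are none), and let $V_0$ be the sum of their $v_i$. Put $V_*=V_0$ if $V_0>V^{2/3}$, and $V_*=0$ otherwise. We claim that for all $k\ge1$
\begin{equation}\label{eq.short}
 w_k(P_0)\le(1+CV^{-1/18})\,\pr\bigl(\sqrt{V_*}\,|G|\le k/2\bigr).
\end{equation}
This is trivial if $V_*=0$, so let $V_0>V^{2/3}$. By Lemma~\ref{lem.extremal} the short chains have $(v_i,L)$-flows with $L=4\sqrt V$, and $V_0/L\ge V^{1/6}/4$. Apply Lemma~\ref{lem.crude} with a one-point $P'$. It shows that every subproduct of mass at least $V_0/3$ has width at most
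\[
 \sqrt{3/V_0}+e^{-V^{1/6}/96}\le2/\sqrt{V_0}.
\]
Lemma~\ref{lem.sharp} now gives $w_k(P_0)\le\gamma(z)+CV^{-1/12}z$, where $z=k/\sqrt{V_0}$. For $z\le V^{1/36}$ this implies (\ref{eq.short}), since $z/\gamma(z)\le C\max(1,z)$. For $z>V^{1/36}$ we have $\gamma(z)\ge1-4V^{-1/18}$ by Chebyshev's inequality, and (\ref{eq.short}) follows from $w_k\le1$.

\emph{Step 3: the long chains.} For long $i$ let $B_i$ be independent Bernoulli random variables with means $(q_i+1)\beta_i$. We can sample from $P_i$ by choosing uniformly among all $q_i+1$ elements if $B_i=1$, and among the $q_i$ heavy elements if $B_i=0$.

Condition on $B=(B_i)$. The long coordinates are then uniform on a product of chains with $q_i+B_i$ elements. Let $Z_i$ be the rank in the $i$th of these chains, centred to have mean zero, and let $Z=\sum Z_i$. The values of $Z$ lie in $\mathbb Z$ or in $\mathbb Z+\frac12$, depending on $B$. Take $G$ independent of everything else. Let $R$ be $\sqrt{V_*}\,G$ rounded to the nearest point of that lattice, with ties broken by a fair coin, and put $W=R+Z$.

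By~\cite{btk}, the product of the long chains can be partitioned into symmetric chains. On such a chain $\Gamma$ with $k$ elements, $Z$ takes each of the values $-\frac{k-1}2,\dots,\frac{k-1}2$ once. The $k$ sections of $A$ over the points of $\Gamma$ are pairwise disjoint antichains of $P_0$, so their union is a $k$-family. By (\ref{eq.short}), the probability of $A$ given $B$ and $\Gamma$ is at most
\begin{align*}
 \frac{w_k(P_0)}k&\le(1+CV^{-1/18})\,\frac{\pr(|R|\le\frac{k-1}2\mid B)}k\\
 &=(1+CV^{-1/18})\,\pr(W=0\mid B,\Gamma).
\end{align*}
Averaging gives
\begin{equation}\label{eq.toW}
 \pr\bigl((X_1,\dots,X_n)\in A\bigr)\le(1+CV^{-1/18})\,\pr(W=0).
\end{equation}

\emph{Step 4: comparing $W$ with $S$.} For long $i$ we have $v_i\le q_i^2/4$ and
\[
 \Var(Z_i\mid B)\ge\frac{q_i^2-1}{12}\ge\frac{q_i^2}{16}\ge\frac{v_i}4.
\]
Also $\Var(R\mid B)\ge V_*/4$. So, given $B$, the variable $W$ is integer-valued, symmetric and log-concave, with variance at least $V/5$. Applying Lemma~\ref{lem.logconcave} conditionally and then averaging, we get
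\begin{equation}\label{eq.flat}
 \pr(W=j)\ge\pr(W=0)-C|j|/V,\qquad j\in\mathbb Z.
\end{equation}

The mixture in Step 3 applies to $\nu_{\alpha_i}$ too, and $Z_i$ is symmetric given $B$. Hence $S$ has the law of $S_0+Z+D$. Here $S_0$ is the sum of the short terms of $S$, independent of $(B,Z)$, and
\[
 D=\frac12\sum_{i\text{ long}}a_i(B_i-\E B_i).
\]
Each long index has $v_i\ge q_i^2/16\ge\sqrt V/16$. So there are at most $16\sqrt V$ of them, and $\E|D|\le V^{1/4}$.

Let $g$ be $1$-Lipschitz. In $\E g(S_0+Z+D)$ we successively drop $D$, replace $S_0$ by $\sqrt{V_0}\,G$ using Lemma~\ref{lem.clt}(a), replace $V_0$ by $V_*$, and round. This gives
\begin{equation}\label{eq.wasserstein}
 |\E g(S)-\E g(W)|\le V^{1/4}+V^{1/4}+V^{1/3}+\tfrac12\le CV^{1/3}.
\end{equation}

Finally, let $r=\lceil V^{4/9}\rceil$ and $\psi(x)=r^{-2}(r-|x|)_+$. This function is $r^{-2}$-Lipschitz, and $\sum_{j\in\mathbb Z}\psi(x+j)=1$ for every real $x$. Since $S$ takes values in a translate of $\mathbb Z$, (\ref{eq.wasserstein}) and (\ref{eq.flat}) give
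\[
 \conc(S)\ge\E\psi(S)\ge\pr(W=0)-\frac{Cr}V-\frac{CV^{1/3}}{r^2}\ge\pr(W=0)-CV^{-5/9}.
\]
By (\ref{eq.lower}) it follows that $\pr(W=0)\le(1+CV^{-1/18})\,\conc(S)$. Together with (\ref{eq.toW}), this proves (\ref{eq.chains}).
\end{proof}

\end{document}
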